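# A short proof of the wavenumber formula for Ginzburg–Landau spiral waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguareles, Baldomá and M-Seara proved the classical formula for the exponentially small wavenumber of $n$-armed spiral waves with small twist $q$, with relative error $O(1/|\log q|)$. We give a short proof by shooting and scalar comparison. It improves the error for the normalized equation to $O(q^2)$ and also proves that the monotone spiral is unique.

## 1. Introduction

Fix an integer $n\ge1$. Consider solutions $A=F(r)e^{i(\Omega t+\Theta(r)\pm n\varphi)}$ of
$$\partial_tA=(1+i\alpha)\Delta A+A-(1+i\beta)|A|^2A,\qquad q=\frac{\beta-\alpha}{1+\alpha\beta}.\tag{CGL}$$
A rescaling (Section 7) reduces the spiral wave problem to
$$f''+\frac{f'}r=fH,\qquad H:=\frac{n^2}{r^2}+w^2+f^2-1,\tag{1}$$
$$(rf^2w)'=qrf^2(b-f^2),\qquad b:=1-k^2,\tag{2}$$
$$f(0)=w(0)=0,\qquad f(\infty)=\sqrt b,\qquad w(\infty)=k.\tag{3}$$
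A *spiral* is a solution $(f,w,k)$ with $f$ positive and nondecreasing on $(0,\infty)$.

For $q=0$ we have $w=0$ and $k=0$, and $f$ is the classical vortex profile $f_0$. This profile is unique and increasing, and as $r\to\infty$
$$f_0=1-\frac{n^2}{2r^2}+O(r^{-4}),\qquad f_0'=O(r^{-3})\tag{4}$$
(see [5] and [2, §3.2]). Hence the limit
$$C_n=\lim_{r\to\infty}\Big(n^2\log r-\int_0^r sf_0^2(1-f_0^2)\,ds\Big)$$
exists. Let $\gamma$ be Euler's constant.

**Theorem.** *There is $q_0>0$ such that for $0<|q|<q_0$ there is exactly one spiral. It satisfies $f'>0$ and $qw>0$ on $(0,\infty)$, and $f'(\infty)=0$. Its wavenumber is*
$$k=\kappa(q)=\frac2q\,e^{-C_n/n^2-\gamma}\,e^{-\pi/(2n|q|)}\big(1+O(q^2)\big).\tag{5}$$

**Corollary.** *Let $1+\alpha\beta>0$ and $0<|q|<q_0$. Then (CGL) has a solution of the above form, with $F$ positive and nondecreasing on $(0,\infty)$ and*
$$F(0)=\Theta'(0)=0,\qquad F(\infty)=\sqrt{1-k_*^2},\qquad \Theta'(\infty)=-k_*,$$
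*if and only if*
$$\Omega=-\beta+(\beta-\alpha)k_*^2,\qquad k_*=\frac{\kappa(q)}{\sqrt{1-\alpha q(1-\kappa(q)^2)}}.$$
*For this solution $F'>0$, $F'(\infty)=0$, and $\Theta'$ has constant sign.*

Thus $k_*$ obeys (5) with relative error $O(q^2+|\alpha q|)$ when $|\alpha q|\le\frac12$. The assumption $|\alpha-\beta|<1$ of [1] gives $1+\alpha\beta\ge(1+\alpha^2)/2$, hence $|\alpha q|\le\sqrt{2|q|}$. So the error improves on $O(1/|\log q|)$ uniformly in $\alpha$.

### Previous results

Kopell and Howard [6] established the existence and uniqueness of the wavenumber for small $q$. The asymptotic formula comes from formal work of Greenberg [3] and Hagan [4]. Aguareles, Baldomá and M-Seara showed that the wavenumber vanishes to all orders in $q$ [2]. They then proved the formula, with relative error $O(1/|\log q|)$, in [1, Theorems 1.3 and 2.5].

That is the only earlier proof I know. It builds inner and outer families of solutions by two contraction arguments in weighted spaces, develops uniform estimates for Bessel functions, matches three parameters, and finally proves monotonicity.

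### What is new

The quantity $z=w+qf'/f$ satisfies the Riccati equation of the Bessel function $K_{inq}$ with one extra term. In the Prüfer angle this term lies between $0$ and $2f'/f$. For monotone $f$, its total effect beyond a radius $R$ is therefore at most $2\log(1/f(R))$. This replaces the whole outer construction. Existence follows from a shooting argument that has monotonicity built in.

We use no result of [1] or [6]. Beyond the facts about $f_0$, we need only elementary ODE theory, the Poincaré–Miranda theorem, and textbook facts about $K_{i\nu}$.

The role of $K_{inq}$ is known from the formal theory [4]. Up to sign, $z$ is the radial derivative of $\arg A-q\log|A|$, the asymptotic phase of the underlying oscillator [7].

### Two remarks on the statement

*Uniqueness.* In [1] the "only if" part is quoted from [6], whose setting is $f>0$ and $w$ of one sign (see [2, §1]). Our solution lies in that class, so the same quotation applies to it. Here we prove uniqueness directly, for the profile as well as for $k$, among the monotone solutions that the theorem of [1] describes. Some shape condition is necessary: the appendix, which is not part of the proof, shows that (1)–(3) and $f>0$ alone do not determine $k$.

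*The sign of $C_n$.* Theorem 1.3 of [1] leaves $C_n$ unspecified. Theorem 2.5 of its arXiv version defines $C_n$ with the sign opposite to ours. This is a slip: the term in question has one sign in Appendix B of that paper and the other in its Proposition 4.3.

## 2. The angle equation and a priori bounds

By the symmetry $(q,w,k)\mapsto(-q,-w,-k)$ we take $q>0$, and $q$ is always small. Constants $C$ and $O(\cdot)$ depend only on $n$. Put
$$\nu=nq,\qquad \varepsilon=qk,\qquad L=e^{3/(2\nu)}.$$
The number $3/2$ is chosen because $\pi/3<3/2<\pi/2$.

Near $0$ we view (1) as a linear equation for $f$. A bounded positive solution then has $f=ar^n(1+O(r^2))$ and $rf'/f=n+O(r^2)$ for some $a>0$.

Set $p=f'/f$ and $z=w+qp$. Equations (1) and (2) read
$$p'+p/r=H-p^2,\qquad w'+w/r=q(b-f^2)-2pw.\tag{6}$$
In the equation for $z$ the terms $f^2$ cancel:
$$\begin{aligned}z'+\frac zr&=q\Big(\frac{n^2}{r^2}+w^2-k^2-p^2\Big)-2pw\\&=q\Big(\frac{n^2}{r^2}+z^2-k^2\Big)-(1+q^2)p(w+z).\end{aligned}\tag{7}$$
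For the angle $\theta=\arctan(rz/n)$ this becomes
$$\boxed{\ \theta'=\frac\nu r-\frac{\varepsilon^2r}{\nu}\cos^2\theta-pS\ },\qquad S=(1+q^2)\frac{n(rw+rz)}{n^2+r^2z^2}.\tag{8}$$

Call $r$ *admissible* if $f>0$, $f'\ge0$ and $f^2\le b$ on $(0,r]$. At an admissible $r$, equation (2) gives $w>0$. Hence
$$0<w\le z,\qquad 0<\theta<\pi/2,\qquad 0\le S\le2.$$
For a spiral every $r$ is admissible, so $k\ge0$.

**Lemma 1.** *At every admissible $r$ the following hold.*

*(a) $w\le qr/2$. If $r\le2/q$, then $|rp-n|\le r^2/2$ and $|\log(f/(ar^n))|\le r^2/4$.*

*(b) If $1\le r\le L$, then $rw\le rz\le Cq(1+\log r)\le C$.*

*(c) $1-f^2\le C/\min(r,L)^2$.*

*Proof.* (a) This part uses only $f'\ge0$ and $f\le1$. Integrating (2) gives $|w|\le qr/2$. By (6),
$$(rp-n)'+\frac{rp+n}{r}(rp-n)=r(w^2+f^2-1).$$
So $|rp-n|'\le r$ for $r\le2/q$. Integrate to bound $rp-n$, then divide by $r$ and integrate again.

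(b) By (a), $\theta(1)\le2q$. By (8), $\theta\le2q+\nu\log r\le2q+\frac32$, which stays away from $\pi/2$. Hence $rz=n\tan\theta\le C\theta$.

(c) By monotonicity it suffices to treat $2\le r\le L$. On $[r/2,r]$ the positive function $y(s)=\sqrt s f(s)$ solves $y''+(\frac1{4s^2}-H)y=0$. By (b), the coefficient is at least $1-f(r)^2-C/r^2$. By Sturm comparison with a sine, this number is at most $(2\pi/r)^2$. ∎

By (c) we can fix $r_0\ge2$, depending only on $n$, such that
$$f(r)^2>9/10\quad\text{for all admissible }r\ge r_0,\tag{9}$$
and also $f_0(r_0)^2>9/10$. We assume $r_0\le1/q$.

**Lemma 2.** *If $k\ge0$ and every $r$ is admissible, then $(f,w,k)$ is a spiral. Moreover $f'(\infty)=0$, $0<k\le C/L$, and $w\le C/L$ on $[L,\infty)$.*

*Proof.* Let $r\ge r_0$ and $d=b-f(r)^2$. On $[r,\infty)$ the function $f$ varies by at most $d$. So $0\le f'\le d$ at some $s_1\in[r,r+1]$ and at some $s_2\in[r+2,r+3]$.

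The mean value theorem for $sf'(s)$ now gives $s\in[s_1,s_2]$ with $|H(s)|\le Cd$. Thus $|w(s)^2-k^2|\le C(d+r^{-2})$. By (2), $rf^2w$ changes by $O(rd)$ between $r$ and $s$. Therefore
$$|w(r)-k|\le C(\sqrt d+1/r).$$

In particular $w$ is bounded. This forces $d\to0$, since otherwise (2) would make $w$ grow linearly. Hence $w\to k$ and $H\to0$. Integrating (1) from $r$ to $s_1$ gives $f'\to0$.

For $r\ge L$ we have $k^2+d=1-f(r)^2\le C/L^2$, which gives the upper bounds on $k$ and $w$. Finally, if $k=0$, then $\theta'\ge\nu/r-2p$ with $p$ integrable at infinity. This contradicts $\theta<\pi/2$. ∎

## 3. Existence and monotonicity

We first show that a double zero of $f'$ sends the solution upwards out of the admissible region.

**Lemma 3.** *Suppose $r_1$ is admissible and $f'(r_1)=f''(r_1)=0$. Then $9/10<f(r_1)^2<b$, and there is $r_2>r_1$ with $f(r_2)^2=b$ and $f'>0$ on $(r_1,r_2]$.*

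*Proof.* At $r_1$ we have $H=0$, and $H'=f'''/f\ge0$ because $f'\ge0$ on the left. So $ww'\ge n^2/r^3$ there, and (6) gives
$$q(b-f^2)\ge\frac wr+\frac{n^2}{wr^3}=\frac{1-f^2}{rw}\qquad\text{at }r_1.\tag{10}$$
Hence $f^2<b$ and $qrw\ge1$ at $r_1$. Lemma 1(a) gives $r_1\ge1/q$, so $f(r_1)^2>9/10$.

Differentiating (6) gives $w''=w/r^2-w'/r$ at $r_1$. Therefore
$$H''(r_1)=6n^2/r^4+2\big(w'^2-ww'/r+w^2/r^2\big)>0.$$
So $H$, and with it $f'$, is positive just after $r_1$.

Let $(r_1,r_2)$ be the maximal interval on which $f'>0$ and $f^2<b$. A subscript $1$ will denote a value at $r_1$. Put
$$J=f^2w,\qquad u=f^2-f_1^2,\qquad \xi=\int_{r_1}^ru.$$
The function $x(b-x)$ has slope at least $-1$ on $[0,b]$. So (2) and (10) give
$$(rJ)'\ge r\Big(\frac{J_1}{r_1}+\frac{n^2f_1^4}{J_1r_1^3}-qu\Big).$$
Integrate, and use $r^2+r_1^2\ge2rr_1$ and $r\ge r_1$:
$$J-J_1\ge\frac{n^2f_1^4}{2J_1}\Big(\frac1{r_1^2}-\frac1{r^2}\Big)-q\xi.$$
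We have $J^2\ge J_1^2+2J_1(J-J_1)$ and $J_1^2=f_1^4(1-f_1^2-n^2/r_1^2)\le1$. Hence
$$J^2\ge f_1^4(1-f_1^2-n^2/r^2)-2q\xi.\tag{11}$$

Since $x^3-x^2$ has slope at least $\frac12$ on $[\frac9{10},1]$, it follows that
$$f^4H=J^2-f^4(1-f^2-n^2/r^2)\ge u/2-2q\xi.$$
Consequently
$$u''+u'/r=2f'^2+2f^2H\ge u-5q\xi.\tag{12}$$
As $r\ge2$ and $q\le1/20$, the function $\zeta=u-\xi/2$ satisfies
$$\zeta''+\Big(\frac12+\frac1r\Big)\zeta'\ge\frac\zeta2,\qquad\zeta(r_1)=\zeta'(r_1)=0.$$
The corresponding linear system for $(\zeta,\zeta')$ is cooperative, so comparison with zero gives $\zeta'\ge0$. That is, $u'\ge u/2$. Therefore $r_2<\infty$ and $f'(r_2)>0$, which forces $f(r_2)^2=b$. ∎

For a spiral, any zero of $f'$ in $(0,\infty)$ would be double, and Lemma 3 would then push $f^2$ above $b$. So every spiral has $f'>0$.

**Shooting.** Given $a>0$ and $k$, the Volterra equation
$$B(r)=a+\int_0^rs^{-2n-1}\int_0^st^{2n+1}\big[(1+iq)t^{2n}|B|^2-1-iqb\big]B\,dt\,ds$$
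has a unique local solution. It continues while it is bounded, and it depends continuously on $(a,k)$ in $C^1$. While $B\neq0$, the functions $f=r^n|B|$ and $w=-\operatorname{Im}(B'/B)$ solve (1) and (2), with $f(0)=w(0)=0$.

Let $T$ be the first $r>0$ at which $f'=0$ or $f^2=b$. By Lemma 2, it suffices to find parameters with $T=\infty$.

Suppose instead that $T<\infty$ throughout the rectangle $Q=\{a_0\le a\le2,\ 0\le k\le\frac12\}$, where $a_0>0$ is small. Partition $Q$ according to the behaviour at $T$:

- $\mathsf U$: $f'>0$ and $f^2=b$;
- $\mathsf D$: $f'=0$, $f''<0$ and $f^2<b$;
- $\mathsf E$: $f'=0$, $f''<0$ and $f^2=b$;
- $\mathsf G$: $f'=f''=0$.

By transversality, $\mathsf U$ and $\mathsf D$ are open in $Q$. Near a point of $\mathsf E$, the first zero of $f'$ is simple, so $\mathsf E\cap\overline{\mathsf G}=\emptyset$. Near a point of $\mathsf G$, Lemma 3 shows that $f^2$ first reaches $b$ transversally, so $\mathsf G\cap\overline{\mathsf E}=\emptyset$.

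The sides of $Q$ behave as follows.

- The side $a=a_0$ lies in $\mathsf D$. Indeed, Lemma 1(a) gives $f^2<1/2$ up to $\min(T,r_0)$. Then (9) gives $T<r_0$, and Lemma 3 excludes $\mathsf G$.
- The side $a=2$ lies in $\mathsf U$. Since $2e^{-1/4}>1$, Lemma 1(a) gives $T<1$ and $f'(T)>0$.
- The side $k=0$ misses $\mathsf E$, because $H>0$ wherever $f=1$.
- The side $k=\frac12$ misses $\mathsf G$, by Lemma 3 and $b<9/10$.

Define continuous functions on $Q$ by
$$\phi_1=\operatorname{dist}(\cdot,Q\setminus\mathsf U)-\operatorname{dist}(\cdot,Q\setminus\mathsf D),$$
$$\phi_2=\operatorname{dist}(\cdot,\mathsf G\cup\{k=0\})-\operatorname{dist}(\cdot,\mathsf E\cup\{k=\tfrac12\}).$$
Then $\phi_1\le0$ on $a=a_0$ and $\phi_1\ge0$ on $a=2$. Likewise $\phi_2\le0$ on $k=0$ and $\phi_2\ge0$ on $k=\frac12$. By the Poincaré–Miranda theorem they have a common zero.

Since $\phi_1=0$, this point lies in $\mathsf E\cup\mathsf G$. But on $\mathsf E\cup\mathsf G$ exactly one of the two distances in $\phi_2$ vanishes. This contradiction proves that a spiral exists.

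## 4. Comparing two amplitudes

The next lemma serves for both the asymptotics and uniqueness.

**Lemma 4.** *Let each of $(f_1,w_1)$ and $(f_2,w_2)$ be a spiral or $(f_0,0)$. Put*
$$g=\log(f_2/f_1),\qquad h=w_2^2-w_1^2,\qquad \tau=\delta+(r+4r_0)^{-3/2},$$
*where $0<\delta\le1$. If $|h|\le M\tau$ on $[0,\infty)$, then $|g|+|g'|\le CM\tau$ there.*

*Proof.* Let $\rho=rf_1f_2$. Write $f_2^2-f_1^2=cg$, where $c$ lies between $2f_1^2$ and $2f_2^2$. Then $0\le c\le2$, and $c\ge1$ on $[r_0,\infty)$. Equation (1) gives
$$\mathcal Lg:=\rho^{-1}(\rho g')'-cg=h.$$

Since $\rho'/\rho\ge1/r$ and $\tau'<0$, we have $\mathcal L\tau\le\tau''+\tau'/r-c\tau$. On $(0,r_0]$ we have $\tau''\le|\tau'|/(2r)$, and on $[r_0,\infty)$ we have $\tau''\le\tau/2$. Hence $\mathcal L\tau\le-\tau/C$ everywhere.

Suppose the finite number $\lambda=\sup g/\tau$ is positive. It is not attained at $0$, because $g'(0)=0>\tau'(0)$. If it is attained at an interior point, then $h=\mathcal Lg\le\lambda\mathcal L\tau$ there, so $\lambda\le CM$. Otherwise it is the limit at infinity, where $cg+h=H_2-H_1\to0$, so $\lambda\le M$. The same argument applies to $-g$, so $|g|\le CM\tau$.

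It follows that $|(\rho g')'|\le CM\rho\tau$. The interval $[\max(0,r-1),r]$ contains a point where $|g'|\le CM\tau(r)$, by the mean value theorem or because $g'(0)=0$. Integrate from that point to $r$, using that $\rho$ increases. ∎

## 5. The wavenumber

Take any spiral and put $R=q^{-2}$. We compute $\theta(R)$ in two ways. By Lemma 2, $k\le C/L$ is smaller than every power of $q$.

### From the core

Put
$$p_0=\frac{f_0'}{f_0},\qquad X=\frac1{f_0^2}\int_0^rsf_0^2(1-f_0^2)\,ds,\qquad Z=X+rp_0.$$
The equation for $f_0$ gives $Z'=n^2/r-p_0(X+Z)$. By (4),
$$Z(R)=n^2\log R-C_n+O(R^{-2}\log R).$$

Lemmas 1 and 2 give $w^2\le Cq^2\tau$ with $\delta=1/L$. By Lemma 4,
$$|\log(f/f_0)|+|p-p_0|\le Cq^2(1+r)^{-3/2}\qquad\text{on }[0,R].$$
Integrating (2), we obtain on $[1,R]$
$$rw=qX+O(q^3r^{1/2}),\qquad rz=qZ+O(q^3r^{1/2}).\tag{13}$$

Lemma 1(b) gives $rw\le rz\le Cqr^{1/6}$ on $[1,R]$. Hence $S=O(qr^{1/6})$ and $S=\frac qn(X+Z)+O(q^3r^{1/2})$. Since $p_0=O(r^{-3})$,
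$$pS=p_0S+(p-p_0)S=\frac qn\,p_0(X+Z)+O(q^3r^{-4/3}).$$
By (8), the derivative of $\theta-qZ/n$ is therefore $O(q^3r^{-4/3})$ on $[1,R]$. Its value at $1$ is $O(q^3)$ by (13). Thus
$$\theta(R)=\nu\log R-qC_n/n+O(q^3).\tag{14}$$

We also record a lower bound. Since $rf^2w$ increases, (13) gives
$$rz\ge rf^2w\ge qn^2\log R-Cq\ge qn^2\qquad(r\ge R).\tag{15}$$

### From infinity

We use the following facts about the real function $K=K_{i\nu}$ [8, §§10.25, 10.27, 10.40, 10.45]. It solves $(xK')'=(x-\nu^2/x)K$, it satisfies $K'/K\to-1$ as $x\to\infty$, and
$$K(x)=-\frac{\pi}{\sinh\pi\nu}\operatorname{Im}\sum_{j\ge0}\frac{(x/2)^{2j+i\nu}}{j!\,\Gamma(j+1+i\nu)}.$$
We also use $\gamma_\nu:=\arg\Gamma(1+i\nu)=-\gamma\nu+O(\nu^3)$.

Let $\vartheta(x)$ be the continuous angle with $\tan\vartheta=-xK'/(\nu K)$ and $\vartheta(\infty)=\pi/2$. It lies in $(0,\pi/2)$ for large $x$, and
$$\vartheta'=\frac\nu x-\frac x\nu\cos^2\vartheta.\tag{16}$$
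At $\vartheta=\pi/2$ the right side is positive, so $\vartheta<\pi/2$ everywhere. At $\vartheta=0$ with $x>\nu$ it is negative, so $\vartheta(\nu)\ge0$.

For fixed $\nu$, the series shows that $\vartheta(x)-\nu\log(x/2)\to\pi/2-\gamma_\nu+l\pi$ as $x\to0$, for some integer $l$. Integrating (16) from $0$ gives
$$\Big|\vartheta(x)-\frac\pi2-l\pi-\nu\log\frac x2+\gamma_\nu\Big|\le\frac{x^2}{2\nu}.\tag{17}$$
Taking $x=\nu$ shows that $l=0$ for small $\nu$.

Now put $\tilde\theta(r)=\vartheta(\varepsilon r)$. It solves (8) without the term $pS$. Since $\cos^2$ decreases on $[0,\pi/2]$, we have
$$|\theta-\tilde\theta|'\ge-2p$$
almost everywhere on any interval where $\tilde\theta\ge0$. Both angles tend to $\pi/2$, because $z\to k>0$. So if $r\ge R$ and $\tilde\theta\ge0$ on $[r,\infty)$, then
$$|\theta(r)-\tilde\theta(r)|\le2\int_r^\infty p\le2\log\frac1{f(R)}\le\frac C{R^2}=Cq^4.\tag{18}$$

By (15), $\theta\ge\arctan\nu$ on $[R,\infty)$. A largest zero of $\tilde\theta$ in that interval would violate (18). Hence there is none, and (18) holds at $R$. Together with (17) it gives
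$$\theta(R)=\frac\pi2+\nu\log\frac{qkR}2+\gamma\nu+O(q^3).\tag{19}$$

Equate (14) and (19) and divide by $\nu$:
$$\log\frac{qk}2=-\frac\pi{2nq}-\frac{C_n}{n^2}-\gamma+O(q^2).$$
This is (5).

## 6. Uniqueness

Take two spirals with the same $q$, and use the notation of Lemma 4 and its proof. Put
$$W=w_1+w_2,\qquad y=z_2-z_1,\qquad N=\sup|g'|<\infty.$$
Then $h=Wy-qWg'$. We will show that
$$W|y|\le CqN.\tag{20}$$
Given this, Lemma 4 with $\delta=1$ yields $|g|+|g'|\le CqN$. For small $q$ this forces $N=0$ and $g=0$. Then $k_1=k_2$ by (3), and $w_1=w_2$ by (2).

To prove (20), set $m=\rho\exp(-q\int_0^rW)$. Subtracting the first form of (7) for the two spirals gives
$$(my)'=-mE,\qquad E=(1+q^2)Wg'+q(k_2^2-k_1^2).\tag{21}$$
Since $my$ vanishes at $0$ and at $\infty$, we have $\int_0^\infty mE=0$.

Lemmas 1 and 2 give $W\le C/\min(r,L)$. On $(0,2L]$ it follows that $m'/m\ge1/r-qW\ge W/C$. So $m$ increases there, and
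$$\int_0^LmW\le Cm(L)\le\frac CL\int_L^{2L}m.$$
Hence $\int_0^\infty mW\le\frac CL\int_0^\infty m$. Now $\int_0^\infty mE=0$ gives $q|k_2^2-k_1^2|\le CN/L$, so
$$|E|\le CN(W+1/L).$$

*For $r\le L$*, integrate (21) from $0$. As $m$ increases, $|y|\le\int_0^r|E|\le CN(1+\int_0^rW)$. Lemma 1 gives $W\le Cq(1+r)^{-3/4}$ on this interval, and (20) follows.

*For $r\ge L$*, integrate (21) from infinity. By (7) and (15), $z_1'\le q(z_1^2-k_1^2)$ on $[R,\infty)$. Since $z_1>0$ and $z_1\to k_1$, this forces $z_1\ge k_1$ there. Also $w_1=z_1-qp_1$ and $\int_L^\infty p_1\le1$. So, with $\varepsilon=qk_1\le C/L$,
$$\frac{m(s)}{m(r)}\le C\,\frac sr\,e^{-\varepsilon(s-r)}\qquad(s\ge r\ge L).$$
Using (5) for $k_1$, we conclude that
$$W|y|\le\frac{CN}{L^2}\Big(\frac1\varepsilon+\frac1{\varepsilon^2L}\Big)\le\frac{CN}{\varepsilon^2L^3}\le CNe^{(\pi-9/2)/\nu}\le CqN.$$
This proves (20) and completes the proof of the Theorem. ∎

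## 7. Proof of the Corollary

Insert the ansatz in (CGL) and multiply by $1-i\alpha$:
$$(1+\alpha^2)\Delta A+\big[1-\alpha\Omega-i(\Omega+\alpha)\big]A-(1+\alpha\beta)(1+iq)|A|^2A=0.$$
The equation for the phase is
$$(1+\alpha^2)(rF^2\Theta')'=rF^2\big[\Omega+\alpha+(\beta-\alpha)F^2\big].$$
Since $\Theta'$ is bounded, the bracket tends to $0$. This is the stated relation for $\Omega$. It implies
$$\Lambda:=1-\alpha\Omega=(1+\alpha\beta)(1-k_*^2)+(1+\alpha^2)k_*^2>0.$$

Put $\ell=\sqrt{(1+\alpha^2)/\Lambda}$ and
$$f(r)=\sqrt{(1+\alpha\beta)/\Lambda}\;F(\ell r),\qquad w(r)=-\ell\,\Theta'(\ell r),\qquad k=\ell k_*.$$
Then $1-k^2=(1+\alpha\beta)(1-k_*^2)/\Lambda$ and $-(\Omega+\alpha)/\Lambda=q(1-k^2)$. So the problem becomes exactly (1)–(3).

Since $1-\alpha q=(1+\alpha^2)/(1+\alpha\beta)>0$, the map $k_*\mapsto k$ is a bijection of $(-1,1)$, with inverse $k_*=k/\sqrt{1-\alpha q(1-k^2)}$. The Corollary now follows from the Theorem. ∎

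## Appendix. Uniqueness needs a shape condition

**Proposition.** *For small $q>0$, problem (1)–(3) has a solution with $f>0$ on $(0,\infty)$ and $k=-1/\sqrt{10}$.*

*Proof.* Fix $b=9/10$ and shoot with $a\in[a_0,2]$. By (9) and Lemma 3, $T<r_0$ and type $\mathsf G$ does not occur. Stop the solution when it reaches $f=1$ or the set $\Sigma=\{f^2\le b,\ f'\le0\}$, with $r>0$. The first outcome occurs for $a=2$, by the proof of Lemma 1(a). The second occurs for $a=a_0$.

The first outcome is open in $a$, because $H>0$ at $f=1$ forces $f'>0$ there. The second is open provided the solution passes into the interior of $\Sigma$. This can fail only if $u=f^2-b$ is positive on an interval $(T,r_1)$, with $u(r_1)=u'(r_1)=0$ and $H(r_1)\ge0$.

We exclude that case by running the proof of Lemma 3 backwards. Put $\xi=\int_r^{r_1}u$ and $j=\min(|J_1|,1)$. By (2), $|J|\ge j-q\xi$, so $J^2\ge j^2-2q\xi$. Since $H(r_1)\ge0$, this gives (11), and hence (12), on $(T,r_1)$. With dots denoting $-d/dr$, the function $\zeta=u-\xi/2$ satisfies
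$$\ddot\zeta+\Big(\frac12-\frac1r\Big)\dot\zeta\ge\frac\zeta2.$$
As before $\dot u\ge u/2$, which contradicts $u(T)=0$.

Both outcomes are therefore open, so some solution never stops. It has $b<f^2<1$ on $(T,\infty)$, where $rJ$ decreases. The mean value argument of Lemma 2, with $1$ in place of $d$, shows that $w$ and $f'$ are bounded at infinity.

Every limit of translates of this solution to infinity is a bounded solution on $\mathbb R$ of
$$f''=f(J^2/f^4+f^2-1),\qquad J'=-qf^2(f^2-b),$$
with $f^2\ge b$ and $J\le0$. Here $J$ is monotone, so $f^2-b$ is integrable and tends to $0$ at both ends. The first equation then gives $J\to-b\sqrt{1-b}$ at both ends. Hence $J$ is constant and $f^2\equiv b$. The original solution therefore has $f^2\to b$ and $w\to-1/\sqrt{10}$. ∎
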